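\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fre}{\mathrm{Fre}(V)}
\newcommand{\Hit}{\mathrm{Hit}_V(S)}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Br}{\mathcal{J}}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title{Infinite products of eruption and shearing flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study infinite products of the elementary eruption and shearing flows of Sun, Wienhard and Zhang along a maximal geodesic lamination of the hyperbolic plane. We parametrize the space of all Frenet curves, with no equivariance assumption, and group the elementary flows so that their products converge in every order as soon as they converge in one. We also determine all limits of finite products. On the $\PGL(V)$-Hitchin component, the grouped products realize the linear flows of any maximal lamination, for exactly the times at which these are defined. For the original, ungrouped products along an ideal triangulation, we give a necessary and sufficient condition for convergence and show that it can fail.
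\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$, and let $\Gamma=\pi_1(S)$. A maximal geodesic lamination on $S$ gives shear coordinates on Teichm\"uller space, whose image is a convex cone \cite{Th,Bo}. One moves along a straight line in these coordinates by cutting $\HH^2$ along the leaves and sliding the pieces against one another. Infinitely many leaves may cross a short arc, so this deformation is an infinite product of elementary shears, and its construction is a question of convergence.

For a real vector space $V$ of dimension $n$, the analogue of Teichm\"uller space is the Hitchin component $\Hit$ \cite{Hi}. By Labourie \cite{La} and Guichard \cite{Gu}, it is the set of equivariant points in the space $\Fre$ of projective classes of Frenet curves. Sun, Wienhard and Zhang \cite{SWZ} introduced two kinds of elementary flows on $\Fre$: shearing along a geodesic, and eruption in an ideal triangle. Their main theorem concerns an ideal triangulation $\Tr$ of $S$, that is, a maximal lamination with finitely many leaves. Adapting \cite{BD1}, they parametrize $\Hit$ by a convex polytope $C_\Tr$ in a vector space $W_\Tr$, through a map $\Omega_{\Tr,\Br}$. For $\mu\in W_\Tr$ they run all the elementary flows along the lift of $\Tr$ at the speeds given by $\mu$. The theorem asserts that this product, taken along a specific exhaustion, converges to the translation by $t\mu$. Together with \cite{SZ}, these translations lead to Darboux coordinates.

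There are three restrictions in this statement: the curve is equivariant, the lamination has finitely many leaves, and the order of the factors is prescribed. In this article we remove all three, and obtain conditions for convergence that are necessary as well as sufficient. We also find that the product in \cite{SWZ} has to be regrouped, since for some $\mu$ it diverges along every exhaustion.

\subsection{Flows on Frenet curves}
Let $\lambda$ be a maximal geodesic lamination of $\HH^2$, not assumed to be invariant under any group. It may be uncountable, or have interior. We only require that its set $\Theta$ of complementary triangles is non-empty, and we fix a base triangle.

We attach two kinds of coordinates to a Frenet curve. Each triangle $T$ carries a vector $v_T$, made of its triple ratios and its shear relative to the base triangle. The leaves carry $2(n-1)$ transverse measures $\nu$ without atoms, which vanish when $\lambda$ is countable. We write $\Phi=(v,\nu)$. The possible values of $\Phi$, called \emph{admissible}, are described in Definition \ref{def:adm} by a summability condition, a support condition and a limit point condition.

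For each $T$ and each vector $\mu_T$ we define a flow $\phi_T^{t\mu_T}$. It is a product of eruptions in $T$ and shears along the three sides of $T$, and all these flows commute.

\begin{thm}[Theorem \ref{thm:param}, Theorem \ref{thm:flow}]\label{thm:A}
The map $\Phi$ is a homeomorphism from $\Fre$ onto the set of admissible data. Let $\Phi[\xi]=(v,\nu)$, let $\mu=(\mu_T)_{T\in\Theta}$ be arbitrary, and let $t\in\R$. The following are equivalent:
\begin{enumerate}[(a)]
\item $(v+t\mu,\nu)$ is admissible;
\item $\prod_{T\in F_j}\phi_T^{t\mu_T}[\xi]$ converges in $\Fre$ for some exhaustion $(F_j)$ of $\Theta$ by finite sets;
\item it converges for every such exhaustion.
\end{enumerate}
In that case the limit is $\Phi^{-1}(v+t\mu,\nu)$.
\end{thm}

In particular, if $\lambda$ is countable, any two Frenet curves differ by a unique product of this kind. For general $\lambda$ there is an obstruction, even if one allows arbitrary limits of finite products. In Section \ref{sec:limits} we define $n-1$ \emph{transverse lengths} $h_k(\xi;J)$ of the family $J$ of leaves lying between two given ones. They are the only obstruction.

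\begin{thm}[Theorem \ref{thm:closure}]\label{thm:B}
A class $[\eta]\in\Fre$ is a limit of classes obtained from $[\xi]$ by finitely many elementary flows along $\lambda$ if and only if $h_k(\eta;J)\geq h_k(\xi;J)$ for all $k$ and $J$.
\end{thm}

\subsection{Flows on the Hitchin component}
Now let $\lambda$ be lifted from a maximal geodesic lamination on $S$. Bonahon and Dreyer \cite{BD2} constructed a homeomorphism $\Omega_\lambda$ from $\Hit$ to an open convex polyhedral cone $C_\lambda$ in a vector space $W_\lambda$. A vector $\mu\in W_\lambda$ determines a family $(\mu_T)$.

\begin{thm}[Theorem \ref{thm:hitchin}]\label{thm:C}
Let $[\xi]\in\Hit$, $\mu\in W_\lambda$ and $t\in\R$. If $\Omega_\lambda[\xi]+t\mu\in C_\lambda$, then $\prod_T\phi_T^{t\mu_T}[\xi]$ converges to $\Omega_\lambda^{-1}(\Omega_\lambda[\xi]+t\mu)$ along every exhaustion. Otherwise it converges in $\Fre$ along no exhaustion.
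\end{thm}

For an ideal triangulation, $\Omega_\lambda$ and $\Omega_{\Tr,\Br}$ differ by an affine isomorphism. So Theorem \ref{thm:C} realizes every linear flow of \cite{SWZ} as a product of elementary flows, in any order of the groups.

Our last result concerns the ungrouped product of \cite{SWZ}. Each edge or triangle that spirals towards a closed leaf $c$ contributes a vector of $\R^{n-1}$, linear in $\mu$, to the twist along $c$. These vectors form a finite set $X_c$. We call $\mu$ \emph{balanced} if, for every $c$, some linear combination of all the elements of $X_c$ with positive coefficients is zero.

\begin{thm}[Theorem \ref{thm:ungrouped}]\label{thm:D}
Let $[\xi]\in\Hit$, $\mu\in W_\Tr$ and $t\neq0$. The ungrouped product converges along some exhaustion if and only if $\Omega_{\Tr,\Br}[\xi]+t\mu\in C_\Tr$ and $\mu$ is balanced. The exhaustion can then be chosen so that the limit has coordinates $\Omega_{\Tr,\Br}[\xi]+t\mu$. The product converges along every exhaustion if and only if $X_c=\{0\}$ for all $c$.
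\end{thm}

Unbalanced vectors exist for every $n$, already for the triangulation used in \cite[Section 8]{SWZ}; see Example \ref{ex:diverge}. For them, the limit that defines the parallel flow in \cite{SWZ} does not exist. This does not affect the parametrization $\Omega_{\Tr,\Br}$, the translations themselves, or the coordinates built from them.

\begin{remark}
The idea of shearing along one side of a triangle and undoing the shear along the others is Bonahon's \cite{Bo}. It was used for Anosov representations by Dreyer \cite{Dr} and Pfeil \cite{Pf}, and Jung \cite{Ju} proved that the resulting deformations depend continuously on a twisted measured lamination. The closest works that also involve eruptions are those of Maloni, Martone, Mazzoli and Zhang \cite{MMMZ}, who bend Hitchin representations by means of unipotent eruptions, and of Bonahon, S\"ozen and Zeybek \cite{BSZ}, who reconstruct a Hitchin representation from its invariants. Our transport of frames extends the slithering map of \cite{BD2}. All these works concern equivariant maps and rest on H\"older estimates. We use total positivity in their place. The parametrization in Theorem \ref{thm:C} is that of \cite{BD2} and is not reproved here.

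For $n=2$ and the Farey tessellation, \v Sari\'c \cite{Sa} characterized the shears of circle homeomorphisms by the divergence of series with positive terms. Our limit point condition is less explicit, as it involves products of matrices. Example \ref{ex:lp} shows that for $n=4$ no criterion that is monotone in the masses can replace it.
\end{remark}

{\bf Structure of the paper:} Sections \ref{sec:prelim} and \ref{sec:elementary} review total positivity and the elementary flows. In Section \ref{sec:slither} we transport frames across a lamination, and in Section \ref{sec:param} we parametrize $\Fre$. The proofs of Theorems \ref{thm:A} and \ref{thm:B} are completed in Section \ref{sec:flows}. Theorem \ref{thm:C} is proved in Section \ref{sec:hitchin} and Theorem \ref{thm:D} in Section \ref{sec:ungrouped}. Two lemmas on positive curves are deferred to the appendix. Results of \cite{SWZ} are numbered as in its arXiv version.

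\section{Frenet curves and total positivity}\label{sec:prelim}
In this section we fix notation and collect the facts about positivity that we use. Throughout, $V=\R^n$ with basis $f_1,\dots,f_n$, $G=\PGL(V)$, $N=n(n-1)/2$, and $e_1,\dots,e_{n-1}$ is the standard basis of $\R^{n-1}$.

\subsection{Frenet curves}
Let $\Fl(V)$ be the space of complete flags. A continuous map $\xi:S^1\to\Fl(V)$ is \emph{Frenet} if, for distinct points $x_1,\dots,x_r$ and positive integers $n_1,\dots,n_r$ with sum $d\leq n$, the sum $\sum_i\xi^{(n_i)}(x_i)$ is direct, and tends to $\xi^{(d)}(x)$ when all $x_i$ tend to $x$. The space $\Fre$ is the quotient by $G$ of the space of Frenet curves with the uniform topology. Identify $S^1$ with $\partial\Gamma$. A representation $\Gamma\to G$ is Hitchin if and only if it has an equivariant Frenet curve, and this curve is H\"older continuous \cite{La,Gu}.

\subsection{Total positivity}
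Let $U^+$ and $U^-$ be the groups of upper and lower triangular unipotent matrices. Let $F_-$ be the flag fixed by $U^+$, and $F_+$ the flag fixed by $U^-$. Let $E_k^+$ be the elementary matrix with entry $1$ in position $(k,k+1)$, and $E_k^-$ its transpose. For $u\in U^\pm$, let $\chi_k(u)$ be the coefficient of $E_k^\pm$ in $u$, and set $|u|=\sum_k\chi_k(u)$. The $\chi_k$ are homomorphisms to $\R$. For $s\in\R^{n-1}$, let $a(s)$ be the positive diagonal matrix of determinant one whose entries satisfy $a_k/a_{k+1}=e^{s_k}$. These matrices form a group $A$.

The following facts are standard, see \cite{Lu}.
\begin{enumerate}[(P1)]
\item Fix a reduced word $(k_1,\dots,k_N)$ for the longest permutation. The products $\prod_i\exp(t_iE^\pm_{k_i})$ with $t_i\geq0$ form a closed semigroup $U^\pm_{\geq0}$. Those with all $t_i>0$ form a two-sided ideal $U^\pm_{>0}$ in it. A product of matrices $\exp(tE_k^\pm)$ with $t>0$ lies in $U^\pm_{>0}$ if its sequence of indices has the reduced word as a subsequence.
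\item The set $\Fl_{>0}=U^+_{>0}F_+=U^-_{>0}F_-$ is a connected component of the set of flags transverse to $F_+$ and $F_-$.
\item The totally non-negative matrices in $\SL(V)$ form a closed semigroup $G_{\geq0}$, generated by $A$ and $U^\pm_{\geq0}$. Each of them is uniquely a product $u^+au^-$ with $u^\pm\in U^\pm_{\geq0}$ and $a\in A$.
\end{enumerate}
The factorization in (P3) is obtained from any word in the generators by moving the $\exp(tE_k^+)$ to the left. This changes the parameters, but not the sequence of indices of either sign. So for a product of elements of $G_{\geq0}$, we have $u^\pm\in U^\pm_{>0}$ in each of the following cases: one factor lies in $U^\pm_{>0}$; or in $N$ of the factors the coefficients of $E_1^\pm,\dots,E_{n-1}^\pm$ are all positive.

Expanding the product in (P1) gives, in operator norm,
\begin{equation}\label{eq:unip}
\Big\|u-1-\sum_k\chi_k(u)E_k^\pm\Big\|\leq e^{|u|}-1-|u|\qquad\text{for }u\in U^\pm_{\geq0}.
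\end{equation}

For $Z\in\Fl_{>0}$ with $Z^{(1)}=[z_1:\dots:z_n]$, set $\sigma_k=\log(z_k/z_{k+1})$. Let $\tau=(\tau^\ii)$ be the logarithms of the triple ratios of $(F_-,F_+,Z)$, indexed by the triples $\ii=(i_1,i_2,i_3)$ of positive integers with sum $n$. By \cite[Section 9]{FG}, $v=(\sigma,\tau)$ is a diffeomorphism $\Fl_{>0}\to\R^N$. We write $Z(v)=u^+(v)F_+=u^-(v)F_-$ for its inverse, where $u^\pm(v)\in U^\pm_{>0}$. Then
\begin{equation}\label{eq:conj}
u^\pm(\sigma+s,\tau)=a(s)\,u^\pm(\sigma,\tau)\,a(-s),
\end{equation}
and this conjugation multiplies $\chi_k$ by $e^{\pm s_k}$.

\subsection{Positive maps and adapted frames}
A tuple of flags is \emph{positive} if it is projectively equivalent to $(F_-,F_+,u_1F_+,u_1u_2F_+,\dots)$ with $u_i\in U^+_{>0}$. This property is invariant under dihedral permutations \cite{FG}. A map from a subset of $S^1$ to $\Fl(V)$ is \emph{positive} if it sends cyclically ordered tuples to positive tuples. Frenet curves are positive \cite[Theorem 2.20]{SWZ}.

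A co-oriented geodesic $\ell$ of $\HH^2$ cuts $S^1$ into a \emph{back arc} and a \emph{front arc}. We label its endpoints so that $(\ell^-,\ell^+,z)$ is cyclically ordered for $z$ inside the front arc. Let $\xi$ be a positive map defined at $\ell^\pm$. We call $g\in G$ an \emph{adapted frame} at $\ell$ if $gF_\pm=\xi(\ell^\pm)$, and $g^{-1}\xi$ sends the other points in front of $\ell$ into $\Fl_{>0}$ and those behind $\ell$ into $(U^+_{>0})^{-1}F_+$. It is enough to check the last two conditions at one point. Adapted frames exist, and are unique up to right multiplication by $A$. If $w$ is the antidiagonal matrix with alternating entries $\pm1$, then $gw$ is adapted for the opposite co-orientation.

The definition of positivity and its dihedral invariance give:
\begin{enumerate}
\item[(P4)] Let $g$ be adapted at $\ell$, and let $z$ lie inside the front arc. If $\xi(z)=gZ(v)$, then $gu^\pm(v)$ is adapted at the geodesic obtained from $\ell$ by moving $\ell^\pm$ to $z$. Conversely, suppose that $\xi$ is defined on a finite set with no point inside the front arc. Then for any $v$, setting $\xi(z)=gZ(v)$ extends $\xi$ to a positive map.
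\end{enumerate}
In particular, on the front arc we can write $\xi(z)=g\,n^\pm(z)F_\pm$, and $n^\pm(z)^{-1}n^\pm(z')$ lies in $U^\pm_{>0}$ whenever $z'$ is further from $\ell^\pm$ than $z$. We call $n^\pm$ a \emph{chart}. The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem:uniform}
If a net of Frenet curves converges to a Frenet curve pointwise on a dense set, then it converges uniformly.
\end{lem}

\begin{lem}\label{lem:frenet}
A continuous positive map $S^1\to\Fl(V)$ is Frenet.
\end{lem}

\section{The elementary flows}\label{sec:elementary}
In this section we recall the flows of \cite[Section 3]{SWZ}, normalized so that one arc does not move. Let $\xi$ be a Frenet curve.

Let $\ell$ be a co-oriented geodesic with adapted frame $g$, and let $s\in\R^{n-1}$. The \emph{shear} $\psi_\ell^s$ applies $g\,a(s)g^{-1}$ to $\xi$ on the front arc, and leaves $\xi$ unchanged on the back arc. It is the product over $k$ of the $(k,n-k)$-elementary shearing flows of \cite{SWZ} along $(\ell^-,\ell^+)$, at times $-s_k$.

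Let $T$ be an ideal triangle with cyclically ordered vertices $(x_1,x_2,x_3)$. For a triple $\ii$, set $V_m=\xi^{(i_m)}(x_m)$, so that $V=V_1\oplus V_2\oplus V_3$. The \emph{eruption} $\epsilon_T^{\ii,t}$ acts on $\xi$ as follows:
\begin{itemize}
\item on $[x_1,x_2]$, by the identity;
\item on $[x_2,x_3]$, by the map that is $e^t$ on $V_2$ and the identity on $V_1\oplus V_3$;
\item on $[x_3,x_1]$, by the map that is $e^{-t}$ on $V_1$ and the identity on $V_2\oplus V_3$.
\end{itemize}
All three maps fix the lines $\xi^{(1)}(x_m)$.

We use the following results of \cite{SWZ}. Shears and eruptions define flows on $\Fre$ (Theorems 3.6 and 3.12, Proposition 3.13), and they commute when their geodesics and triangles do not cross (Proposition 3.14). The eruption $\epsilon_T^{\ii,t}$ adds $t$ to the logarithm of the $\ii$-th triple ratio of $T$, and preserves its other triple ratios (Proposition 3.5).

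\section{Laminations and slithering}\label{sec:slither}
In this section we carry adapted frames from one leaf of a lamination to another. We first describe this transport in terms of numerical data alone, and then extract such data from a Frenet curve.

\subsection{Weighted strips}
Fix a maximal geodesic lamination $\lambda$ of $\HH^2$, that is, a closed union of disjoint geodesics whose complementary components are ideal triangles. We assume that the set $\Theta$ of these triangles is non-empty. The endpoints of the leaves are dense in $S^1$, since no half-plane fits in a triangle.

The \emph{strip} $J=[\ell,\ell']$ consists of two leaves $\ell,\ell'$ and all the leaves that separate them, ordered and co-oriented from $\ell$ to $\ell'$. Intersecting with a geodesic segment identifies $J$ with a compact subset of $\R$. Both endpoints of a leaf move monotonically along $J$. Two consecutive leaves of $J$ are sides of a triangle, and we call the substrip that they form a \emph{corner} of that triangle. Exactly one endpoint moves in a corner, and its sign is the \emph{sign} of the corner.

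\begin{definition}\label{def:weight}
A \emph{weighting} of $J$ consists of a matrix $u_C\in U^\varepsilon_{>0}$ for each corner $C$ of sign $\varepsilon$, and of \emph{masses} $m_k^\pm(J')\geq0$ for each substrip $J'$ and $1\leq k\leq n-1$. The masses are additive under concatenation and continuous in the end leaves of $J'$. We require:
\begin{enumerate}[(W1)]
\item $m_k^\varepsilon(C)=\chi_k(u_C)$ for each corner $C$ of sign $\varepsilon$;
\item $m_k^\pm(J')>0$ if and only if the endpoint of sign $\pm$ moves in $J'$.
\end{enumerate}
We write $|m|$ for the sum of all $2(n-1)$ masses. The \emph{diffuse part} is
\[\nu_k^\pm(J')=m_k^\pm(J')-\sum_{C\subset J'}m_k^\pm(C).\]
\end{definition}

For every $\delta>0$, the strip $J$ has a \emph{$\delta$-partition}: a partition into finitely many substrips, each of which is a corner or has $|m|<\delta$. Indeed, one first cuts out the finitely many corners with $|m|\geq\delta/2$, and then subdivides the rest.

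\begin{lem}\label{lem:transport}
For every weighting there is a unique function $P$ from substrips to $\SL(V)$ that is multiplicative under concatenation, satisfies $P(C)=u_C$ on corners, and satisfies
\begin{equation}\label{eq:transport}
\Big\|P(J')-1-\sum_{k,\pm}m_k^\pm(J')E_k^\pm\Big\|\leq e^{|m|(J')}-1-|m|(J').
\end{equation}
We call $P$ the \emph{transport}. It has the following properties.
\begin{enumerate}
\item $P(J')=u^+au^-$ with $a\in A$, where $u^\pm\in U^\pm_{>0}$ if the endpoint of sign $\pm$ moves in $J'$, and $u^\pm=1$ otherwise.
\item If, along a net of weightings, the matrix of each corner and the masses of each substrip converge to those of a weighting, then so do the transports.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $J=[\ell,\ell']$ in $\R$ by $\ell''\mapsto|m|[\ell,\ell'']$. A corner $C$ becomes a complementary interval of length $|u_C|$. Write $u_C=\prod_i\exp(t_iE^\varepsilon_{k_i})$, cut this interval into pieces of lengths $t_i$, and set $X=E^\varepsilon_{k_i}$ on the $i$-th piece. On $J$ itself, the $\nu_k^\pm$ have bounded densities with respect to Lebesgue measure, and we take these as the coefficients of the $E_k^\pm$ in $X$. Let $P$ be the fundamental solution of $\dot P=PX$. Then $P(C)=u_C$, and the series of iterated integrals for $P$ gives \eqref{eq:transport}. All terms of this series are non-negative, so the coefficient of $E_k^\pm$ in $P(J')$ is at least $m_k^\pm(J')$. Also $P(J')\in G_{\geq0}$, being a limit of products of generators.

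If one endpoint does not move in $J'$, then $P(J')$ is unipotent and triangular of the other sign. Suppose that the endpoint of sign $\varepsilon$ moves. If $J'$ has a corner of sign $\varepsilon$, then $P(J')$ has a factor in $U^\varepsilon_{>0}$. If not, this endpoint sweeps out an arc, and we can cut $J'$ into $N$ substrips in each of which it moves. In both cases $u^\varepsilon\in U^\varepsilon_{>0}$, by (W2) and the observation after (P3). This proves (1).

Now let $P_j$ and $P$ be functions as in the statement, for weightings that converge as in (2). Take a $\delta$-partition $(J_i)$ for the limit weighting, with $\delta\leq1$. By \eqref{eq:transport} we have $\|P(J')\|\leq e^{|m|(J')}$. Replacing one factor at a time, we get
\[\limsup_j\|P_j(J)-P(J)\|\leq 2e^{|m|(J)}\sum_{J_i\text{ not a corner}}|m|(J_i)^2\leq2\delta\,|m|(J)\,e^{|m|(J)}.\]
Since $\delta$ is arbitrary, this proves (2). Applied to a constant net, it proves uniqueness.
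\end{proof}

\subsection{The weighting of a Frenet curve}

\begin{prop}\label{prop:slither}
Let $\xi$ be a Frenet curve, $J=[\ell,\ell']$ a strip, and $g_0$ an adapted frame at $\ell$. There is a unique weighting of $J$ such that the frame $g(\ell'')=g_0P[\ell,\ell'']$ is adapted at $\ell''$ for all $\ell''\in J$. Its corner matrices, masses and frames depend continuously on $(\xi,g_0)$.
\end{prop}

\begin{proof}
Fill each corner with the geodesics that keep its fixed endpoint while the other endpoint runs through the arc between its two positions. This extends $J$ to a continuous path of geodesics $\ell(s)$. In the charts at $\ell$ we have $\xi(\ell(s)^\pm)=g_0n^\pm(s)F_\pm$. The function $|n^+|+|n^-|$ is continuous and strictly increasing, and we use it as the parameter $s$. By \eqref{eq:unip}, the maps $n^\pm$ are then Lipschitz, and almost everywhere
\[(n^\pm)^{-1}\dot n^\pm=\sum_kc_k^\pm E_k^\pm,\qquad c_k^\pm=\frac{d}{ds}\chi_k(n^\pm)\geq0.\]

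The map $g\mapsto(gF_-,gF_+)$ is a principal bundle over the space of transverse pairs, and the diagonal part of $g^{-1}dg$ is a connection on it. Let $g(s)$ be the horizontal lift of our path that starts at $g_0$. It is Lipschitz. It is adapted at $\ell(s)$, by (P2) and continuity, as one checks at a point inside the front arc of $\ell'$.

Write $g=g_0n^+b$, where $b$ is lower triangular. Its diagonal entries $b_k$ have positive ratios, by continuity. We have
\[g^{-1}\dot g=b^{-1}\Big(\sum_kc_k^+E_k^+\Big)b+b^{-1}\dot b,\]
and the strictly upper triangular part of this matrix is $\sum_kc_k^+(b_{k+1}/b_k)E_k^+$. The same computation with $n^-$ gives the strictly lower triangular part. Therefore
\begin{equation}\label{eq:ode}
g^{-1}\dot g=\sum_{k,\pm}p_k^\pm E_k^\pm,
\end{equation}
where $p_k^\pm$ is $c_k^\pm$ times a positive continuous function.

Define the masses as the integrals of the $p_k^\pm$. Then (W2) holds, because $\chi_k$ is positive on $U^\pm_{>0}$. Across a corner of sign $\varepsilon$, the frame changes by an element $u_C\in U^\varepsilon$. It lies in $U^\varepsilon_{>0}$ because the frames are adapted, and (W1) holds by \eqref{eq:ode}. Finally, \eqref{eq:ode} implies \eqref{eq:transport} for $g(s_1)^{-1}g(s_2)$. This proves existence.

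Let $(\xi_j,g_{0,j})$ converge to $(\xi,g_0)$, and use one fixed parametrization of the path of geodesics. The curves $n_j^\pm$ converge uniformly, and their lengths are bounded by \eqref{eq:unip}. Integrals of a smooth $1$-form along such curves converge uniformly, by the Helly--Bray theorem. The horizontal lift is obtained from a smooth local section by one such integration, and the masses by a second one. This proves continuity.

Suppose that two weightings $m,\tilde m$ give frames $g$ and $\tilde g=g\,a(s)$, where $s$ is now a function $J\to\R^{n-1}$. Then
\[\tilde P[\ell_1,\ell_2]=a(-s(\ell_1))\,P[\ell_1,\ell_2]\,a(s(\ell_2)).\]
Compare the diagonal entries. Across a corner, $s$ does not change. Across a substrip on which $x=|m|+|\tilde m|$ is small, $s$ changes by $O(x^2)$, by \eqref{eq:transport}. Using $\delta$-partitions for $|m|+|\tilde m|$, we see that $s$ is constant, hence zero. So $\tilde P=P$. Then $m_k^\pm-\tilde m_k^\pm$ vanishes on corners and is $O(x^2)$ on small substrips, so it vanishes by the same argument.
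\end{proof}

\begin{remark}\label{rem:slither}
By uniqueness, the weighting depends only on $g_0$ and on the flags at the endpoints of the leaves of $J$. It does not change if both are moved by an element of $G$. Replacing $g_0$ by $g_0a(s)$ multiplies $m_k^\pm$ by $e^{\mp s_k}$. So the \emph{slithering map} $g(\ell')g_0^{-1}$ does not depend on $g_0$. Since $w^{-1}E_k^\pm w=-E_{n-k}^\mp$, the reversed strip with initial frame $g(\ell')w$ has frames $g(\ell'')w$ and masses $m^\mp_{n-k}$.
\end{remark}

\section{Parametrizing Frenet curves along a lamination}\label{sec:param}
In this section we define the map $\Phi$ and determine its image.

\subsection{The coordinates}
Fix $T_0\in\Theta$, and co-orient all leaves away from $T_0$. We write $\ell<\ell'$ if $\ell'$ is in front of $\ell$, and then call $[\ell,\ell']$ \emph{outgoing}. A triangle $T\neq T_0$ has an \emph{entrance} $\ell_T$ facing $T_0$ and an opposite vertex $z_T$. Its \emph{exits} $\ell_{T,\pm}$ are obtained from $\ell_T$ by moving $\ell_T^\pm$ to $z_T$. We order its vertices as $(\ell_T^-,\ell_T^+,z_T)$.

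The strips from $T_0$ to two incomparable leaves separate at a triangle. Indeed, if their common part is non-empty, its last leaf cannot be a limit of leaves in front of it, so it is an entrance. A \emph{skeleton} is a finite set of triangles containing $T_0$, together with a finite set of leaves containing their sides, such that any two incomparable leaves of the skeleton separate at one of its triangles. Every finite set of leaves and triangles lies in a skeleton. If $\ell<\ell'$ are consecutive leaves of a skeleton, then $[\ell,\ell']$ is either a corner of one of its triangles or, by definition, a \emph{connecting strip}. In the second case, every leaf $\ell''>\ell$ of the skeleton satisfies $\ell''\geq\ell'$.

Let $\xi$ be a Frenet curve, and let $\ell$ be a co-oriented side of a triangle $T$. The \emph{$T$-frame} at $\ell$ is the adapted frame in which the line $\xi^{(1)}$ at the opposite vertex is $[1:1:1:\cdots]$ or $[1:-1:1:\cdots]$, according to whether $T$ is in front of $\ell$ or behind it. Requiring that one $T_0$-frame be the identity selects a representative of each class in $\Fre$, continuously. In particular $\Fre$ is metrizable.

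Start from the $T_0$-frames and apply Proposition \ref{prop:slither}. We obtain a frame $g(\ell)$ at every leaf, and a weighting of every outgoing strip. For $T\neq T_0$, define $v_T=(\sigma_T,\tau_T)\in\R^N$ by
\[\xi(z_T)=g(\ell_T)Z(v_T).\]
The two outgoing corners of $T$ then have matrices $u^\pm(v_T)$. Let $v_{T_0}=\tau_{T_0}$ consist of the logarithms of the triple ratios of $T_0$. We set $\Phi[\xi]=(v,\nu)$, where $v=(v_T)_{T\in\Theta}$ and $\nu$ is the diffuse part.

Conversely, consider any family $v$, together with non-negative, additive, continuous functions $\nu_k^\pm$ of outgoing strips that vanish on corners. Give the corners of $T$ the matrices $u^\pm(v_T)$, and define the masses $m_k^\pm$ by adding the contributions (W1) to $\nu_k^\pm$.

\begin{definition}\label{def:adm}
The data $(v,\nu)$ are \emph{admissible} if the following hold.
\begin{enumerate}[({A}1)]
\item The masses of every outgoing strip are finite.
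\item They satisfy (W2).
\item Let $\ell_0<\ell_1<\cdots$ be leaves whose front arcs shrink to a point, and let $P_i$ be the transport of $[\ell_0,\ell_i]$. Then the distance between the flags $P_iF_+$ and $P_iF_-$ tends to $0$.
\end{enumerate}
We give the set of admissible data the topology of pointwise convergence of the vectors $v_T$ and of the masses $m_k^\pm(J)$ of outgoing strips.
\end{definition}

\subsection{The parametrization}

\begin{thm}\label{thm:param}
The map $\Phi$ is a homeomorphism from $\Fre$ onto the set of admissible data.
\end{thm}

\begin{proof}
By Proposition \ref{prop:slither}, $\Phi$ is continuous and its values satisfy (A1) and (A2). They satisfy (A3) because Frenet curves are continuous.

The vector $v_{T_0}$ determines the three $T_0$-frames up to the action of $G$, continuously. By Lemma \ref{lem:transport}, $\Phi[\xi]$ then determines all frames $g(\ell)$, continuously. These give the values of $\xi$ at the endpoints of leaves, which are dense. So $\Phi$ is injective, and its inverse is continuous by Lemma \ref{lem:uniform}.

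Now let $(v,\nu)$ be admissible. Put a positive triple of flags with invariants $v_{T_0}$ at the vertices of $T_0$. Transport its $T_0$-frames to get a frame $g(\ell)$ at every leaf, and set $\xi(\ell^\pm)=g(\ell)F_\pm$.

We claim that $\xi$ is a well-defined positive map on the set of endpoints of leaves, and that the frames $g(\ell)$ are adapted. It suffices to check this on a skeleton, which we build outwards from $T_0$. Crossing a triangle $T$ adds the vertex $z_T$ with the flag $g(\ell_T)Z(v_T)$, and gives the exits the frames $g(\ell_T)u^\pm(v_T)$. To cross a connecting strip with transport $u^+au^-$, we move first the endpoint of sign $+$ and then the other one. By Lemma \ref{lem:transport}(1), the corresponding factor is totally positive if the endpoint moves, and trivial if it does not. Each new vertex lies inside a front arc that contains no earlier vertex in its interior. So the claim follows from (P4).

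In a chart, $|n^+|$ is monotone, so by \eqref{eq:unip} the map $\xi$ has one-sided limits at every $z\in S^1$. We show that they agree, and that they equal $\xi(z)$ when this is defined.

Suppose that $z$ is not an endpoint of a leaf. The leaves that have $z$ in front of them form a chain. This chain has no last element, since every leaf is an entrance or a limit of leaves in front of it. As $\lambda$ is closed, the front arcs of the chain shrink to $z$. By (A3), the two limits at $z$ agree.

Suppose that $z$ is an endpoint, and fix one side of $z$. If there are leaves joining $z$ to points that tend to $z$ from that side, then (A3) shows that the limit from that side is $\xi(z)$. Otherwise there is a last leaf $\ell$ at $z$ on that side. It does not bound a triangle on that side. So it is a limit of leaves that have an endpoint different from $z$ and tending to $z$ from that side. Since $g$ is continuous along strips by \eqref{eq:transport}, the limit is again $\xi(z)$.

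Thus $\xi$ extends continuously to $S^1$. In a chart, the increment $n^+(z)^{-1}n^+(z')$ of the extension between two distinct points is a product in $U^+_{\geq0}$ with a factor in $U^+_{>0}$. So the extension is positive, and it is Frenet by Lemma \ref{lem:frenet}. By the uniqueness in Proposition \ref{prop:slither}, $\Phi[\xi]=(v,\nu)$.
\end{proof}

One might hope to replace (A3) by the divergence of some series that increases with the masses. This is impossible in general.

\begin{example}\label{ex:lp}
Let $n=4$. Suppose that a half-plane is foliated by leaves $\ell(s)$, $s\geq0$, both of whose endpoints move strictly monotonically towards the same point. Put $d\nu_k^\pm=c_k\,ds$, where $c_1,c_3>0$ are constants and $c_2=(1+s)^{-2}$. Then $\dot P=PX$ with $X=\sum_kc_k(E_k^++E_k^-)$. We claim that (A3) holds along these leaves if and only if $c_1\neq c_3$. So increasing the masses can destroy (A3).

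If $c_1=c_3$, then $X$ preserves the orthogonal planes of vectors $(x,y,y,x)$ and $(x,y,-y,-x)$. It acts on them by $\left(\begin{smallmatrix}0&c_1\\c_1&\pm c_2\end{smallmatrix}\right)$. Comparing the two equations entrywise, and using $\int c_2=1$, we find that the ratio of the norms of $P(f_1-f_4)$ and $P(f_1+f_4)$ lies in $[e^{-2},1]$. So the lines spanned by $Pf_1$ and $Pf_4$ stay apart.

Let $c_1\neq c_3$, and let $X_\infty=\lim X$. On $\bigwedge^kV$, both $X_\infty$ and $X-X_\infty$ act by symmetric matrices with non-negative entries, and $X-X_\infty$ is integrable. So $\|\bigwedge^kP(s)\|$ is comparable to $\|\bigwedge^ke^{sX_\infty}\|$. Hence the singular values of $P(s)$ are comparable to $e^{\pm c_1s}$ and $e^{\pm c_3s}$, and the first two singular values of $\bigwedge^kP(s)$ have exponentially growing ratio. By the series of iterated integrals, all minors of the transport from $s-1$ to $s$ are at least $s^{-C}$ for some $C$ and large $s$. So each column of $\bigwedge^kP(s)$ has norm at least $s^{-C}\|\bigwedge^kP(s-1)\|$. It follows that the angle between any two columns tends to $0$. This gives (A3).
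\end{example}

\section{Deforming Frenet curves}\label{sec:flows}
In this section we compute the elementary flows in the coordinates $\Phi$, and deduce our two general results on their products.

\subsection{Elementary flows in coordinates}

\begin{lem}\label{lem:action}
The elementary flows along $\lambda$ change $(v,\nu)$ as follows, and in no other way.
\begin{enumerate}
\item The shear $\psi_\ell^s$ adds $s$ to $\sigma_T$ for all $T$ in front of $\ell$. It multiplies $\nu_k^\pm$ and $m_k^\pm$ by $e^{\pm s_k}$ on the outgoing strips in front of $\ell$.
\item The eruption $\epsilon_T^{\ii,t}$ adds $t$ to $\tau_T^\ii$. If $T\neq T_0$, it also has the effect of the shears by $-te_{i_1}$ along $\ell_{T,+}$ and by $-te_{n-i_2}$ along $\ell_{T,-}$.
\end{enumerate}
In particular, each elementary flow translates $v$ at a constant speed that does not depend on the curve.
\end{lem}

\begin{proof}
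We use Remark \ref{rem:slither} throughout.

The shear does not change the curve behind $\ell$, so it does not change $g(\ell)$. Seen in the frame $g(\ell)$, the curve in front of $\ell$ is moved by $a(s)$. So all transports in front of $\ell$ are conjugated by $a(s)$, and (1) follows from \eqref{eq:conj}.

Let $T\neq T_0$ and $g=g(\ell_T)$. The eruption preserves the curve behind $\ell_T$ and the line $\xi^{(1)}(z_T)$. So it preserves $g$ and $\sigma_T$, and it replaces $v_T$ by the vector $v_T'$ obtained by adding $t$ to $\tau_T^\ii$. The front arc of $\ell_{T,+}$ is moved by a map $q$ that is $e^{-t}$ on $gF_-^{(i_1)}$ and the identity on a complement. Thus $g^{-1}qg\in U^+a(-te_{i_1})$. Since $q$ sends $gZ(v_T)$ to $gZ(v'_T)$, we get
\begin{equation}\label{eq:erupt}
q\,g\,u^+(v_T)=g\,u^+(v_T')\,a(-te_{i_1}).
\end{equation}
The new frame at $\ell_{T,+}$ is $gu^+(v_T')$. By \eqref{eq:erupt}, the new curve in the new frame is $a(-te_{i_1})$ times the old curve in the old frame, as for a shear. The front arc of $\ell_{T,-}$ is moved by a map that is $e^t$ on $gF_+^{(i_2)}$ and the identity on a complement. In the frame $g$ this map lies in $U^-a(-te_{n-i_2})$, and we conclude in the same way.

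If $T=T_0$, the map that moves each arc fixes the lines at the three vertices. So it sends the old $T_0$-frame to the new one, and only $\tau_{T_0}$ changes.
\end{proof}

\subsection{Parallel flows}
For $T\neq T_0$ and $\mu_T=(s,(t_\ii))\in\R^N$, we define
\[\phi_T^{\mu_T}=\psi_{\ell_T}^{\,s}\circ\Big(\prod_\ii\epsilon_T^{\ii,t_\ii}\Big)\circ\psi_{\ell_{T,+}}^{\,-s+\sum_\ii t_\ii e_{i_1}}\circ\psi_{\ell_{T,-}}^{\,-s+\sum_\ii t_\ii e_{n-i_2}}.\]
For $\mu_{T_0}=(t_\ii)$ we define $\phi_{T_0}^{\mu_{T_0}}=\prod_\ii\epsilon_{T_0}^{\ii,t_\ii}$. By Lemma \ref{lem:action}, $\phi_T^{\mu_T}$ adds $\mu_T$ to $v_T$, and changes neither $\nu$ nor any other $v_{T'}$. So the maps $\phi_T^{t\mu_T}$ are commuting flows. For a finite set $F\subset\Theta$ we write $\phi_F^{t\mu}=\prod_{T\in F}\phi_T^{t\mu_T}$.

\begin{thm}\label{thm:flow}
Let $\Phi[\xi]=(v,\nu)$, let $\mu=(\mu_T)_{T\in\Theta}$, and let $t\in\R$. Let $(F_j)$ be any exhaustion of $\Theta$ by finite sets. Then $\phi_{F_j}^{t\mu}[\xi]$ converges in $\Fre$ if and only if $(v+t\mu,\nu)$ is admissible. In that case the limit is $\Phi^{-1}(v+t\mu,\nu)$.
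\end{thm}

\begin{proof}
Each coordinate $v_T$ of $\phi_{F_j}^{t\mu}[\xi]$ is eventually equal to $v_T+t\mu_T$. Fix an outgoing strip $J$ and one of the masses, and drop its indices. For a corner $C\subset J$, let $m(C)$ and $m'(C)$ be its masses for $v$ and for $v+t\mu$. The mass of $J$ for $\phi_{F_j}^{t\mu}[\xi]$ is
\[\nu(J)+\sum_{C\text{ in a triangle of }F_j}m'(C)+\sum_{\text{other }C}m(C).\]
The last sum is a tail of a convergent series. So this mass tends to $\nu(J)+\sum_Cm'(C)$, which is finite or infinite.

If $(v+t\mu,\nu)$ is admissible, the coordinates therefore converge to it, and Theorem \ref{thm:param} applies. Conversely, suppose that the sequence converges to $[\eta]$. By continuity of $\Phi$, the triangle coordinates of $\eta$ are $v+t\mu$ and its masses are $\nu(J)+\sum_Cm'(C)$. So its diffuse part is $\nu$, and $\Phi[\eta]=(v+t\mu,\nu)$.
\end{proof}

\subsection{Limits of finite products}\label{sec:limits}
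By Remark \ref{rem:slither}, the product $m_k^+(J)m_k^-(J)$ does not depend on the initial frame. We define the \emph{transverse lengths} of a strip $J$ by
\[h_k(\xi;J)=\inf\sum_i\sqrt{m_k^+(J_i)\,m_k^-(J_i)},\]
where the infimum is over all partitions of $J$ into finitely many substrips $J_i$. This is the Hellinger affinity of the two masses. Corners contribute zero, and by the Cauchy--Schwarz inequality the sum does not increase when the partition is refined. If $\nu=0$, then all transverse lengths vanish. For $n=2$ and a smooth family of leaves with endpoints $\xi(\ell^-)=x$ and $\xi(\ell^+)=y$, equation \eqref{eq:ode} gives $h_1=\int\sqrt{|dx\,dy|}/|x-y|$, the Lorentzian length of $J$ in the space of geodesics.

\begin{thm}\label{thm:closure}
Let $\mathcal O$ be the orbit of $[\xi]$ under the group generated by the shears along the leaves of $\lambda$ and the eruptions in its triangles. Then $[\eta]$ lies in the closure of $\mathcal O$ if and only if $h_k(\eta;J)\geq h_k(\xi;J)$ for all $k$ and all strips $J$.
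\end{thm}

\begin{proof}
Consider a shear along $\ell$ or an eruption in $T$. In the definition of $h_k$ we may restrict to partitions that are cut at $\ell$, or that have the corner of $T$ as a piece, whenever these occur in $J$. The flags of every other piece are moved by a single projective transformation. So $h_k(\,\cdot\,;J)$ is constant on $\mathcal O$. It is an infimum of continuous functions, hence upper semicontinuous. This proves that the condition is necessary.

Assume that it holds, and fix a skeleton. By Theorem \ref{thm:param}, it suffices to find a point of $\mathcal O$ that has the same $v_T$ as $\eta$ on the triangles of the skeleton, and nearly the same masses on its connecting strips. The first requirement is met by applying the flows $\phi_T$. We keep the name $\xi$ for the result.

Let $J$ be a connecting strip, partitioned by leaves $\ell_0<\dots<\ell_r$ into $J_1,\dots,J_r$. Given $b_1,\dots,b_r\in\R^{n-1}$, set $b_0=b_{r+1}=0$ and shear by $b_{i+1}-b_i$ along each $\ell_i$. By Lemma \ref{lem:action}, this changes nothing on the rest of the skeleton, and the masses of $J$ become
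\[M_k^\pm=\sum_ie^{\pm b_{i,k}}m_k^\pm(J_i).\]
The indices $k$ can be treated separately, so fix $k$. Let $y^\pm$ be the corresponding masses of $J$ for $\eta$.

If only one endpoint moves in $J$, then by (W2) the other mass is zero for both curves, and a constant $b_{i,k}$ gives $M_k^\pm=y^\pm$. Suppose that both endpoints move. Then $J$ is not a corner, so we may take $r\geq2$. By (W2) there are $i\neq i'$ with $m_k^+(J_i)>0$ and $m_k^-(J_{i'})>0$. Hence $M_k^+M_k^-$, as a continuous function of the $b_{i,k}$, is unbounded above. Its infimum is
\[\Big(\sum_i\sqrt{m_k^+(J_i)\,m_k^-(J_i)}\Big)^2,\]
which is arbitrarily close to $h_k(\xi;J)^2$ for a suitable partition, common to all $k$. Since
\[y^+y^-\geq h_k(\eta;J)^2\geq h_k(\xi;J)^2,\]
we can make $M_k^+M_k^-$ arbitrarily close to $y^+y^-$. Adding a constant to the $b_{i,k}$, we can also arrange that $M_k^+=y^+$. Then $M_k^-$ is close to $y^-$.
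\end{proof}

\section{Parallel flows on the Hitchin component}\label{sec:hitchin}
In this section, $\lambda$ is the lift of a maximal geodesic lamination on $S$. We first compare our coordinates with those of \cite{BD2}.

\begin{lem}\label{lem:null}
If $[\xi]\in\Hit$, then the diffuse part of every strip vanishes.
\end{lem}

\begin{proof}
By \eqref{eq:ode}, $\nu_k^\pm(J)$ is at most a constant times the Lebesgue measure of the set of values taken by $|n^\pm|$ at the leaves of $J$. The endpoints of these leaves form a set of Hausdorff dimension zero \cite{BS}, and $\xi$ is H\"older. So this set of values also has dimension zero.
\end{proof}

Thus a strip can be cut into finitely many corners and remaining pieces of arbitrarily small total mass. By \eqref{eq:transport}, its slithering map is then the limit of the ordered products of the unipotent slithering maps of finitely many corners. Up to inversion, this is the slithering map of \cite[Section 5.1]{BD2}.

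For triangles $T\neq T'$, let $\sigma(T,T')$ be the coordinate $\sigma_{T'}$ computed with base triangle $T$. The $\sigma(T,T')$ and the $\tau_T$ are continuous functions on $\Fre$, which we call the \emph{invariants}. On $\Hit$ they are the shearing and triangle invariants of \cite{BD2}, up to conventions on signs and indices. We use the following theorem.

\begin{thm}[{\cite[Theorem 0.4]{BD2}}]
The invariants define a homeomorphism $\Omega_\lambda$ from $\Hit$ to an open convex polyhedral cone $C_\lambda$ in a finite-dimensional vector space $W_\lambda$ of $\Gamma$-invariant families $(\sigma(T,T'),\tau_T)$.
\end{thm}

For $\mu\in W_\lambda$, let $\mu_T$ consist of the entries $\sigma(T_0,T)$ and $\tau_T$ of $\mu$.

\begin{thm}\label{thm:hitchin}
Let $[\xi]\in\Hit$, $\mu\in W_\lambda$ and $t\in\R$, and let $(F_j)$ be any exhaustion of $\Theta$ by finite sets. Then $\phi_{F_j}^{t\mu}[\xi]$ converges in $\Fre$ if and only if $\Omega_\lambda[\xi]+t\mu\in C_\lambda$. In that case the limit is $\Omega_\lambda^{-1}(\Omega_\lambda[\xi]+t\mu)$.
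\end{thm}

\begin{proof}
By Lemma \ref{lem:null}, $\Phi[\xi]=(v,0)$. If $\Omega_\lambda[\xi]+t\mu\in C_\lambda$, then the corresponding Hitchin curve has coordinates $(v+t\mu,0)$, and Theorem \ref{thm:flow} gives the convergence.

Conversely, suppose that $\phi_{F_j}^{t\mu}[\xi]$ converges to $[\eta]$. Let $f$ be one of the invariants. By Lemma \ref{lem:action}, applied with a suitable base triangle, there are constants $c_j$ such that
\[f(\phi_{F_j}^{t'\mu}[\xi])=f[\xi]+t'c_j\qquad\text{for all }t'\in\R.\]
For small $t'$, the first part of the proof shows that the left side tends to $f[\xi]+t'f(\mu)$. So $c_j\to f(\mu)$, and $f[\eta]=f[\xi]+tf(\mu)$. In particular the invariants of $\eta$ form a $\Gamma$-invariant family.

By Theorem \ref{thm:flow}, the diffuse part of $\eta$ vanishes on outgoing strips. By Remark \ref{rem:slither} it vanishes on all strips, since every strip is made of at most one corner and two outgoing or reversed outgoing strips. Hence $\Phi[\eta\circ\gamma]=\Phi[\eta]$ for all $\gamma\in\Gamma$. By Theorem \ref{thm:param}, $\eta\circ\gamma=\rho(\gamma)\eta$ for some $\rho(\gamma)\in G$. This element is unique, so $\rho$ is a representation, and it is Hitchin by \cite{Gu}. Therefore $\Omega_\lambda[\xi]+t\mu=\Omega_\lambda[\eta]$ lies in $C_\lambda$.
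\end{proof}

\section{Ideal triangulations and ungrouped products}\label{sec:ungrouped}
In this section we return to the setting of \cite{SWZ}, where $\lambda$ is the lift of an ideal triangulation $\Tr$. Since $\lambda$ is countable, the diffuse part vanishes for every Frenet curve.

We recall what we need from \cite[Section 5]{SWZ}. The map $\Omega=\Omega_{\Tr,\Br}$ depends on a bridge system $\Br$. It records the triangle invariants, the edge invariants of the isolated leaves, and the symplectic closed edge invariants. It is a diffeomorphism from $\Hit$ onto $C_\Tr$ \cite[Theorem 5.20]{SWZ}. The space $W_\Tr$ is defined by the closed leaf equalities. The polytope $C_\Tr$ is defined by the closed leaf inequalities, which state that the linear forms giving the logarithms of the ratios of consecutive eigenvalues of the closed leaves are positive.

For $\mu\in W_\Tr$ and a leaf or triangle $o$ of $\lambda$, let $\varphi_o^t$ be the product of the elementary flows on $o$, at times $t$ times the entries of $\mu$ on $o$. For a finite set $F$ of leaves and triangles, we call $\prod_{o\in F}\varphi_o^t$ an \emph{ungrouped product}.

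\subsection{The twist along a closed leaf}
For each lift $c$ of a closed leaf, fix a bridge $\{T_1,T_2\}$. So $T_1$ and $T_2$ lie on opposite sides of $c$, and $T_m$ has an endpoint $p_m$ of $c$ as a vertex. The triangles at $p_m$ between $T_m$ and $c$, and the leaves between them, form a sequence
\[T_m=T_{m,1},\ \ell_{m,1},\ T_{m,2},\ \ell_{m,2},\ \dots\]
that converges to $c$ and is periodic modulo the stabilizer of $c$. We say that the terms of these two sequences \emph{spiral} to $c$.

Let $\ell_{m,0}$ be the other side of $T_m$ at $p_m$, and consider the strip $K_c=[\ell_{1,0},\ell_{2,0}]$. Transport the $T_1$-frame along $K_c$ to a frame $g$ at $\ell_{2,0}$, and write the $T_2$-frame there as $g\,a(\beta_c)$. This defines a continuous function $\beta_c:\Fre\to\R^{n-1}$. The unipotent elements in \cite[Definition 5.8]{SWZ} are the slithering maps from $\ell_{m,0}$ to $c$. So the entries of $\beta_c$ are, up to sign, the symplectic closed edge invariants. As in \cite[Lemma 5.11]{SWZ}, we take the sign of the latter so that $\varphi_c^t$ adds to them $t$ times the entries of $\mu$ on $c$.

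Let $o$ spiral to $c$ at $p_m$. Each entry of $\mu$ on $o$ is indexed by positive integers attached to the vertices of $o$. Define $x(o)\in\R^{n-1}$ as follows: $-x_k(o)$ is the sum of the entries of $\mu$ on $o$ whose index at $p_m$ is $k$ if $p_m=c^-$, and $n-k$ if $p_m=c^+$. Let $X_c$ be the finite set of these vectors. Each of them occurs infinitely often. Recall that $\mu$ is \emph{balanced} if for every $c$ there are numbers $r_x>0$ with $\sum_{x\in X_c}r_xx=0$.

\begin{lem}\label{lem:affine}\
\begin{enumerate}
\item If $o$ spirals to $c$, then $\varphi_o^t$ adds $tx(o)$ to $\beta_c$. If $o\neq c$ does not spiral to $c$, then $\varphi_o^t$ preserves $\beta_c$.
\item Each $v_T$ is an affine function, the same for all Frenet curves, of finitely many triangle invariants, edge invariants of isolated leaves, and vectors $\beta_c$.
\end{enumerate}
\end{lem}

\begin{proof}
An eruption in $T$ carries $T$-frames to $T$-frames, since it fixes the lines at the vertices. So (1) follows from \eqref{eq:erupt}, its analogue for the other exit, and the proof of Lemma \ref{lem:action}(1). If $o\neq c$ does not spiral to $c$, all the flags that define $\beta_c$ are moved by a single projective transformation.

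For (2), compare the frames of triangles by transport. Across an isolated leaf they differ by $a(s)$, where $-s$ is the edge invariant. Across a corner of $T$ they differ by $a(s)$, where $s$ is a function of $\tau_T$. This function is affine, because by \eqref{eq:erupt} the eruptions change it at constant speeds. Along $K_c$ they differ by $a(\beta_c)$. The strip from $T_0$ to $T$ contains finitely many lifts $c$ of closed leaves, and it agrees with $K_c$ or its reverse near each of them. So it is obtained from these strips by adding and removing finitely many corners.
\end{proof}

By (2), applied to all base triangles, $\Omega_\lambda$ is an affine function of $\Omega$. Both are homeomorphisms onto open sets, so they differ by an affine isomorphism and have the same linear flows.

Let $\delta_m$ be the sum of the $x(o)$ over one period of the $m$-th sequence. The closed leaf equalities say that
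\begin{equation}\label{eq:delta}
\delta_1=-\delta_2\ \text{ if }p_1=p_2,\qquad\delta_1=\delta_2\ \text{ if }p_1\neq p_2.
\end{equation}
So the balancing condition holds at $c$ if $p_1=p_2$. It also holds if $\mu$ preserves the eigenvalues of $c$, since then $\delta_1=\delta_2=0$.

\subsection{Convergence of ungrouped products}

\begin{thm}\label{thm:ungrouped}
Let $[\xi]\in\Hit$, $\mu\in W_\Tr$ and $t\neq0$. For an exhaustion $(F_j)$ of the set of leaves and triangles by finite sets, put $[\xi_j]=\prod_{o\in F_j}\varphi_o^t[\xi]$.
\begin{enumerate}
\item The sequence $[\xi_j]$ converges in $\Fre$ for some exhaustion if and only if $\mu$ is balanced and $\Omega[\xi]+t\mu\in C_\Tr$. The exhaustion can then be chosen so that the limit is $[\xi']=\Omega^{-1}(\Omega[\xi]+t\mu)$.
\item It converges for every exhaustion if and only if $X_c=\{0\}$ for all $c$. The limit is then $[\xi']$.
\end{enumerate}
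\end{thm}

\begin{proof}
We measure the masses of the corners of $T_{m,h}$ in the frame transported from the $T_m$-frame at $\ell_{m,0}$. Consider a Frenet curve whose triangle invariants and isolated edge invariants are those of some $y\in W_\Tr$. Over each period, the corner matrices are conjugated by a fixed element $a(L)$. By the proof of Lemma \ref{lem:affine}, $L$ is an affine function of $y$. For a Hitchin curve, $a(L)$ is the holonomy of $c$ in the transported frame. So in that case each mass is multiplied, over a period, by the exponential of minus one of the linear forms in the closed leaf inequalities at $c$, and all these forms occur. Since $C_\Tr$ is open, this holds for all $y$. Thus the masses decay geometrically if $y$ satisfies these inequalities, and are not summable otherwise.

Each triangle invariant or isolated edge invariant of $\xi_j$ is eventually equal to that of $\Omega[\xi]+t\mu$. By Lemma \ref{lem:affine}(1), for large $j$,
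\begin{equation}\label{eq:beta}
\beta_c[\xi_j]=\beta_c(\varphi_c^t[\xi])+t\,s_j(c),\qquad s_j(c)=\sum_{o\in F_j\text{ spirals to }c}x(o).
\end{equation}

Suppose that $[\xi_j]$ converges. The masses of the limit are summable, so $\Omega[\xi]+t\mu\in C_\Tr$. If $\mu$ is not balanced, then by Stiemke's lemma there are $c$ and a linear form that is non-negative on $X_c$ and positive on some element of $X_c$. This form tends to infinity on $s_j(c)$, which contradicts the continuity of $\beta_c$. This proves the necessity in (1). If $X_c\neq\{0\}$, we can choose an exhaustion with $\|s_j(c)\|\geq j$. This proves the necessity in (2).

Now assume that $\Omega[\xi]+t\mu\in C_\Tr$. We claim that $[\xi_j]\to[\xi']$ if the following hold for all $c$:
\begin{enumerate}[(i)]
\item $s_j(c)\to0$;
\item for $m=1,2$, the upper limit in $j$ of the total mass, for $\xi_j$, of the corners of the $T_{m,h}$ with $h>h_0$ tends to $0$ as $h_0\to\infty$.
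\end{enumerate}
Indeed, by (i), \eqref{eq:beta} and Lemma \ref{lem:affine}(2), every $v_T$ converges to its value for $\xi'$. So the frames used in (ii) differ from those transported from $T_0$ by convergent elements of $A$, and possibly by the reversal $w$. All but finitely many corners of a given strip belong to finitely many of the sequences in (ii). So the masses of every outgoing strip converge to those for $\xi'$, and Theorem \ref{thm:param} proves the claim.

If all $X_c$ are $\{0\}$, then $\mu$ preserves the eigenvalues of the closed leaves, so $\Omega[\xi]+t\mu\in C_\Tr$. Condition (i) is trivial. Along the spiralling sequences the shears $\sigma$ do not change, and the $\tau$ take finitely many values. So the masses for $\xi_j$ are at most a fixed multiple of those for $\xi$, and (ii) holds. This completes the proof of (2).

It remains to construct an exhaustion with (i) and (ii) when $\mu$ is balanced. We first note that if $z$ is a sum of elements of $X_c$, then $-z$ is a limit of such sums. Indeed, write $z=\sum n_xx$ and $\sum r_xx=0$ with $r_x>0$. By Dirichlet's theorem there are arbitrarily large $q$ for which all $qr_x$ are arbitrarily close to integers $n'_x\geq n_x$. Then $\sum(n'_x-n_x)x$ is close to $-z$.

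Enumerate the lifts of closed leaves as $c_1,c_2,\dots$, and fix any exhaustion $(F_j^0)$. Suppose that $F_{j-1}$ has been constructed, and let $c$ range over $c_1,\dots,c_j$. Only finitely many objects spiral to two different such $c$, since the sequences have different limits. Choose $D\geq j$ so large that, for each $c$, the first $D$ periods of its two sequences contain all their terms that lie in $F_{j-1}\cup F_j^0$ or spiral to another such $c$. By the previous paragraph, we can choose for each $c$ a finite list of vectors of $X_c$ whose sum is within $1/j$ of $-D(\delta_1+\delta_2)$. Realize this list by distinct objects that lie beyond the first $D'$ periods, where $D'\geq D$. Let $F_j$ consist of $F_{j-1}\cup F_j^0$, the first $D$ periods for each $c$, and these extra objects. Then $\|s_j(c)\|\leq1/j$, which gives (i).

To check (ii), we split each sequence into three ranges. In the first $D$ periods, the masses for $\xi_j$ equal those for $\xi'$. From there up to $D'$ periods, they start at the size of the masses for $\xi'$ at depth $D$, up to a fixed factor, and decay at the geometric rate of $\xi$. So their sum is $O(\theta^D)$, with $\theta<1$ and the implied constant independent of $j$. Beyond $D'$ periods, they are at most a multiple of the masses for $\xi$, by a factor that depends on $D$ and on the list but not on $D'$. We choose $D'$ so that their sum is below $1/j$. This gives (ii).
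\end{proof}

\begin{example}\label{ex:diverge}
Take the triangulation of \cite[Section 8.1]{SWZ}, which is subordinate to a pants decomposition. At each closed leaf we have $p_1\neq p_2$, and each period of each sequence contains two leaves. Let all entries of $\mu$ on isolated leaves be $1$, and all other entries be $0$. Then $\delta_1=\delta_2=(-2,\dots,-2)$, so $\mu\in W_\Tr$ by \eqref{eq:delta}. But $X_c=\{0,(-1,\dots,-1)\}$, so $\mu$ is not balanced. For every $[\xi]\in\Hit$ and $t\neq0$, the ungrouped product diverges along every exhaustion.

For $n=2$ this can be seen directly. All factors are earthquakes of weight $|t|$ in the same direction, and the number of them separating $T_1$ from $T_2$ tends to infinity. So the limit asserted in \cite[Proposition 7.11]{SWZ} does not exist for this $\mu$. The discrepancy comes from \cite[Lemma 7.8(2)]{SWZ}: when $p_1\neq p_2$, the two diagonal parts compared there are inverse to each other, rather than equal. By Theorem \ref{thm:hitchin}, the grouped product for the same $\mu$ converges to the linear flow along every exhaustion, for as long as that flow is defined.
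\end{example}

\appendix
\section{Proofs of Lemma \ref{lem:uniform} and Lemma \ref{lem:frenet}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Let $\xi_j\to\eta$ on the dense set $Y$. Take a geodesic with endpoints in $Y$, and normalize the adapted frames by the line at a third point of $Y$. Then the frames for $\xi_j$ converge to the frame for $\eta$, and the charts $n_j^+$ converge to $n^+$ on $Y$. Given $\delta>0$, cover a compact subarc of the open front arc by finitely many arcs $[y,y']$, with ends in $Y$, on which $|n^+|$ increases by less than $\delta$. The same is eventually true of $|n_j^+|$. By \eqref{eq:unip}, on $[y,y']$ we have $n_j^+(z)=n_j^+(y)(1+O(\delta))$, and likewise for $n^+$. So the convergence is uniform on the subarc. Two such subarcs cover $S^1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frenet}]
We use two properties of a positive tuple $(F_1,\dots,F_r)$, proved in \cite[Proposition 2.21 and Lemma A.4]{SWZ}. First, $\sum_iF_i^{(n_i)}$ is direct whenever $\sum_in_i\leq n$. Second, if $r\geq4$ and $1\leq m\leq n-1$, the tuple stays positive when $F_2,F_3$ are replaced by the single flag $H$ with
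\[H^{(i)}=F_2^{(i)}\ \text{ for }i\leq m,\qquad H^{(i)}=F_2^{(m)}+F_3^{(i-m)}\ \text{ for }i>m.\]

The first property gives the directness in the definition of a Frenet curve. Fix $x\in S^1$, a chart $(g,n^+)$ around $x$, and a small arc $(y,y')$ containing $x$. Let $x_1,\dots,x_r$ be distinct points of this arc, in order. Merging their flags one at a time by the second property, we obtain a flag $H$ with $H^{(d)}=\sum_i\xi^{(n_i)}(x_i)$. It lies between $\xi(y)$ and $\xi(y')$ in a positive tuple that also contains the two flags defining the chart. Thus $H=g\,n^+(y)uF_+$, where $u\in U^+_{>0}$ and $|u|\leq|n^+(y')|-|n^+(y)|$. By \eqref{eq:unip} and the continuity of $\xi$, the flag $H$ tends to $\xi(x)$ as the arc shrinks to $x$.
\end{proof}

\end{document}
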